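\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst,amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{\bf Black Hole Entropy and Relative Gromov-Witten Invariants of Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
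\maketitle
\begin{abstract}
Let $S$ be a del Pezzo surface. We prove that the relative Gromov-Witten invariants of $S\times\PP^1$, summed over all genera, reach the size $\exp(cN^{3/2})$ in total degree $N$. If $S\neq\PP^2$, the lower bound has the constant given by the Bekenstein-Hawking entropy formula. The corresponding conjecture for the quintic threefold remains open.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a smooth quintic threefold $Q$, with Gromov-Witten invariants $N_{g,d}$ and Gopakumar-Vafa invariants $n_{g,d}$.

Maulik and Pandharipande \cite{MP} proposed to compute $N_{g,d}$ from the degeneration of $\PP^4$ to the normal cone of $Q$. Wu \cite{Wu} carried this out for $g=2,3$, and observed that his recursion needs $5d>2g-2$. The same range appears in the all genus theorem of Fan and Lee \cite{FL}. It appears again in the B-model approach, whose structural predictions are now theorems \cite{CGL}\cite{CGYZ}\cite{GJR}. So these methods say little when the genus is much larger than the degree. The main prediction about that range comes from black holes.

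For a curve class $\gamma$ on a smooth projective threefold $X$, the Bekenstein-Hawking entropy is
\begin{equation}\label{ent}
\Ent_X(\gamma)=2\pi\inf\Big\{\Big(\frac{t\cdot\gamma}{3}\Big)^{3/2}~:~t\in H^2(X,\mathbb{R})\text{ ample},~t^3=6\Big\}.
\end{equation}
The conjecture of Katz, Klemm and Vafa, summed over the spin, reads as follows.

\begin{conjecture}[\cite{KKV}]\label{conj}
As $d\to\infty$,
\[\log\Big|\sum_g 4^g n_{g,d}\Big|\sim \Ent_Q(d)=2\pi\sqrt{2d^3/45}.\]
\end{conjecture}

Up to a factor of $4$, the sum is the value of $\sum_g n_{g,d}(2\sin\frac u2)^{2g-2}$ at $u=\pi$. For $0<u<2\pi$, the entropy of spinning black holes \cite{BMPV} leads one to multiply the right side by $\sigma(u)/\pi$, where
\[\sigma(u)=\sqrt{u(2\pi-u)}.\]

\begin{remark}
There is strong numerical evidence for Conjecture \ref{conj}, see \cite{AKP}\cite{He}\cite{HKMT}. For the reduced theory of $K3\times E$, the entropy was found by Strominger and Vafa \cite{SV}, and the invariants are coefficients of an explicit Siegel modular form \cite{OP}. No such formula is known for the quintic or for the threefolds below.
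\end{remark}

A second scheme in \cite{MP} does reach every genus. It degenerates $Q$ itself, and its basic inputs are the relative invariants of $\PP^1$-bundles over surfaces, among them the plane, the quadric and the cubic. We do not prove Conjecture \ref{conj}. We prove the lower bound in its analogue for the relative invariants of the trivial $\PP^1$-bundle over a del Pezzo surface.

Let $S$ be a del Pezzo surface and $c_1=c_1(T_S)$. Let $Y=S\times\PP^1$, with fibers $D_0,D_\infty$. We fix a nef class $\alpha\in H^2(S,\mathbb{Z})$ and put $L=\alpha\times[pt]\in H^4(Y)$. For cohomology weighted partitions $\mu,\nu$ of $n$, we set
\begin{equation}\label{defZ}
Z_{\beta,n}(\mu|m|\nu)=\sum_g u^{2g-2+c_1\cdot\beta+l(\mu)+l(\nu)}\big\langle\mu\big|\tau_0(L)^m\big|\nu\big\rangle^{\bullet}_{g,(\beta,n)},
\end{equation}
where the brackets are the disconnected invariants of the pair $(Y,D_0\cup D_\infty)$. This series is a rational function of $e^{iu/2}$ (see Section \ref{typeII}), so it can be evaluated at real $u$. For all but countably many $u$, none of the functions (\ref{defZ}) has a pole. At a pole we set $|Z|=\infty$.

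A direct minimization in (\ref{ent}) gives
\begin{equation}\label{entY}
\Ent_Y(\beta,n)=\pi\sqrt{2n}\,\inf\{\omega\cdot\beta~:~\omega\text{ ample on }S,~\omega^2=1\}.
\end{equation}
Our main result is

\begin{theorem}\label{main}
Suppose that $S\neq\PP^2$, and let $\alpha$ be the fiber class of a conic bundle $S\to\PP^1$. Let $0<u<2\pi$ and $0<\epsilon<1$. Then there are an ample real class $\omega$ with $\omega^2=1$ and an integer $n_0$ with the following property. For all $n\geq n_0$ and all $m\geq 3n$, there exist $\beta,\mu,\nu$ such that $|c_1\cdot\beta-m|\leq 2n$ and
\[\log|Z_{\beta,n}(\mu|m|\nu)|\geq(1-\epsilon)\,\sigma(u)\sqrt{2n}\;\omega\cdot\beta\geq(1-\epsilon)\frac{\sigma(u)}{\pi}\Ent_Y(\beta,n).\]
\end{theorem}

For $m=4n$, the total degree is comparable to $n$ and the middle term is comparable to $n^{3/2}$. So the invariants grow faster than every power of $n!$, and their generating series diverges for every $u\in(0,2\pi)$. For $Y=(\PP^1)^3$ and $\beta=(d_1,d_2)$, we have
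\[\Ent_Y(\beta,n)=2\pi\sqrt{d_1d_2n},\]
which is the Strominger-Vafa formula. We have found no proof in the literature of growth of this order for a Fano threefold.

The proof has two steps, and both use the following notion.

\begin{definition}\label{test}
A test class for $\alpha$ is the class $B$ of a smooth rational curve in $S$ with $B^2>0$ and $\alpha\cdot B=1$.
\end{definition}

Let $E$ be an elliptic curve. With $L=\alpha\times[pt]\in H^4(S\times E)$, we set
\[Z^E_{\beta,n}=\sum_g u^{2g-2+c_1\cdot\beta}\big\langle\tau_0(L)^{c_1\cdot\beta}\big\rangle^{\bullet,S\times E}_{g,(\beta,n)}.\]
Let $\chi$ be the topological Euler characteristic of $S$, and put
\[s_a=2\sin\frac{au}{2},\qquad F=\sum_{a,j\geq1}\frac{s_a^2}{a}p^{aj}=\log\prod_{j\geq1}\frac{(1-e^{iu}p^j)(1-e^{-iu}p^j)}{(1-p^j)^2}.\]
A prime on $F$ denotes $p\,d/dp$. The first step is an exact computation.

\begin{theorem}\label{key1}
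Let $B$ be a test class, $b=B^2$ and $r=b+1$. Then
\[\sum_{n\geq0} Z^E_{B,n}\,p^n=(r+1)!\;s_1^{\,b}\,\frac{e^{bF}}{\prod_{j\geq1}(1-p^j)^{\chi}}\;[x^r]\exp\Big(2xF'+\frac{\alpha^2}{2}x^2F''\Big).\]
\end{theorem}

The second step turns Theorem \ref{key1}, where the class $B$ is fixed, into a statement where $\beta$ and $n$ grow together.

\begin{theorem}\label{key2}
Let $S$ be any del Pezzo surface, $B$ a test class and $0<u<2\pi$. Put
\[c_S=\pi\sqrt{2\chi/3},\qquad \Lambda=\sqrt{2B^2\sigma(u)^2+c_S^2}-c_S.\]
Let $\omega$ be an ample real class with $\omega\cdot B<\Lambda$. Then for all sufficiently large $n$:
\begin{itemize}
\item[(1)] for every $m\geq3n$ there are $\beta,\mu,\nu$ with $|c_1\cdot\beta-m|\leq2n$ and
\[\log|Z_{\beta,n}(\mu|m|\nu)|\geq\sqrt n\;\omega\cdot\beta;\]
\item[(2)] there are infinitely many $\beta$ with $\log|Z^E_{\beta,n}|\geq\sqrt n\;\omega\cdot\beta$.
\end{itemize}
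\end{theorem}

On $\PP^2$ we may take $\alpha$ and $B$ to be the class of a line. So the growth $\exp(cn^{3/2})$ also occurs for $\PP^2\times\PP^1$, with a smaller constant.

The difficulty in a lower bound of this kind is that virtual counts can cancel. We avoid it as follows. The invariants (\ref{defZ}) are the matrix elements of the $m$th power of one operator $\sM$. We do not know $\sM$ completely, but Theorem \ref{key1} gives one coefficient of the trace of a fixed power of it. This coefficient is much larger than the size of the matrix. Hence $\sM$ has a large eigenvalue, and every power of $\sM$ has a large entry.

\begin{remark}
Writing curve counts as powers of an operator on a Fock space is a standard device, see \cite{BG}\cite{CP} for surfaces. Vertex operators similar to ours occur in the work of Maulik-Oblomkov \cite{MO} and Oberdieck \cite{Ob}. The case $b=0$ of Lemma \ref{local} is essentially a computation of Bousseau \cite{Bo}. In physics, growth of order $n^{3/2}$ has been obtained from the large $n$ limit of Bethe equations \cite{BHZ}.
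\end{remark}

Section \ref{section-2} collects the facts we need from relative Gromov-Witten theory. The three theorems are proved in Section \ref{section-3}. In Section \ref{section-4} we explain what separates them from Conjecture \ref{conj}. Appendix A contains two elementary lemmas, and Appendix B checks Theorem \ref{key1} in low degree.

\section{Preliminaries}\label{section-2}
\subsection{Type II invariants}\label{typeII}
We write $(\gamma,\gamma')=\int_S\gamma\gamma'$ for the pairing on $H^*(S)$. We fix the basis which consists of $1$, the point class, and either the two rulings (if $S=\PP^1\times\PP^1$) or the line class and the exceptional classes of a blow-up $S\to\PP^2$. The dual basis is the same up to order and signs.

A cohomology weighted partition of $n$ is an unordered collection $\mu=\{(\mu_i,\gamma_i)\}$, where $\mu_i>0$, $\sum\mu_i=n$ and each $\gamma_i$ is a basis element. Its length is $l(\mu)$, and
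\[C_\mu=|\Aut(\mu)|\prod_i\mu_i\leq n!.\]
Replacing each $\gamma_i$ by its dual gives $\check\mu$.

Following \cite{MP}, the invariants of $(Y,D_0\cup D_\infty)$ are called type II invariants. In (\ref{defZ}) we integrate over the moduli space with labeled relative points, and divide by $|\Aut(\mu)||\Aut(\nu)|$. The domain may be disconnected, but no connected component is contracted.

The virtual dimension is $c_1\cdot\beta+l(\mu)+l(\nu)+m$. So $Z_{\beta,n}(\mu|m|\nu)$ vanishes unless $\beta$ is effective or zero and
\begin{equation}\label{dim}
c_1\cdot\beta=m+\sum_{\gamma}(\deg_{\mathbb{C}}\gamma-1),
\end{equation}
where $\gamma$ runs over the weights of $\mu$ and $\nu$. In particular $|c_1\cdot\beta-m|\leq2n$. Since $c_1$ is ample and $b_2(S)\leq9$, there are $O((m+n)^9)$ such classes.

The Gromov-Witten/Pairs correspondence, together with rationality, holds for a $\PP^1$-bundle over a toric surface relative to its two sections \cite{PP}. For primary insertions it says that (\ref{defZ}) is the expansion of a rational function of $e^{iu/2}$. This applies to $S$, which is deformation equivalent to a toric surface.

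The series $Z^E_{\beta,n}$ are even Laurent polynomials in $e^{iu/2}$. For connected invariants with $c_1\cdot\beta>0$, this is the Gopakumar-Vafa formula for Fano classes with its finiteness statement \cite{DW}\cite{Zi}. The classes $(0,n)$ contribute constants, by the case $m=0$ of (\ref{trace}) below.

\subsection{Degeneration formula}
Let $\mathcal{F}=\Sym\big(\bigoplus_{a\geq1}H^*(S,\mathbb{C})\big)$. Multiplication by the element $\gamma$ of the $a$th summand is denoted by $\fp_{-a}(\gamma)$. The derivation $\fp_a(\gamma)$ is defined by
\[[\fp_a(\gamma),\fp_{-a'}(\gamma')]=a\,\delta_{a,a'}(\gamma,\gamma').\]
We give $\mathcal{F}$ the symmetric bilinear form for which $\langle1|1\rangle=1$ and $\fp_a(\gamma)$ is adjoint to $\fp_{-a}(\gamma)$. The vectors
\[|\mu\rangle=C_\mu^{-1}\prod_i\fp_{-\mu_i}(\gamma_i)\cdot1,\qquad \sum_i\mu_i=n,\]
form a basis of a subspace $\mathcal{F}_n$. Its identity operator is $\sum_\eta|\eta\rangle C_\eta\langle\check\eta|$. Its dimension $P_n$ is the coefficient of $p^n$ in $\prod_j(1-p^j)^{-\chi}$.

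Let $z\in\operatorname{Hom}(H_2(S,\mathbb{Z}),\mathbb{C}^*)$. We define operators $\sM^{(m)}$ on $\mathcal{F}_n$ by
\[\langle\mu|\sM^{(m)}|\nu\rangle=\sum_\beta z^\beta Z_{\beta,n}(\mu|m|\nu).\]
The sum is finite by (\ref{dim}). When the factor $\PP^1$ breaks into two lines, the degeneration formula \cite{Li} gives $\sM^{(m+m')}=\sM^{(m)}\sM^{(m')}$.

By a cylinder we mean a genus $0$ cover of a line $\{x\}\times\PP^1$ which is totally ramified over $0$ and $\infty$. The invariant of a degree $a$ cylinder with weights $\gamma,\gamma'$ is $(\gamma,\gamma')/a$.

\begin{lemma}\label{cyl}
$\sM^{(0)}$ is the identity. Apart from those of cylinders, all connected type II invariants without absolute marked points vanish.
\end{lemma}
\begin{proof}
Consider a connected component of genus $g$ and class $(\beta,n')$, with $k$ relative points and no absolute point. By (\ref{dim}) it can contribute only if $k\geq2$. It carries the factor $u^{2g-2+k+c_1\cdot\beta}$, whose exponent is positive unless it is a cylinder. Cylinders alone give the identity operator. So $\sM^{(0)}=1+O(u)$ is an invertible idempotent, and must be the identity. The second statement follows by induction on $k$.
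\end{proof}

We put $\sM=\sM^{(1)}$, so that $\sM^{(m)}=\sM^m$ for all $m\geq0$. Degenerating $E$ to a cycle of two lines, we also get
\begin{equation}\label{trace}
\tr_{\mathcal{F}_n}\sM^m=\sum_{c_1\cdot\beta=m}z^\beta Z^E_{\beta,n}.
\end{equation}

\subsection{Rubber invariants}
For $a=(a_1,\ldots,a_k)\in\mathbb{Z}^k$ with sum zero, let $\DR_g(a)$ be the double ramification cycle. It has codimension $g$, and it is compatible with forgetting a point of weight zero. We have $\DR_0=1$ and $\DR_g(0,\ldots,0)=(-1)^g\lambda_g$, and we use these formulas in the unstable cases too. Set
\[\sS(u)=\frac{\sin(u/2)}{u/2}.\]
We need the following known facts.

(R1) Consider a connected type II invariant of genus $g$ with one insertion $\tau_0(L)$ and labeled relative points with weights $\gamma_1,\ldots,\gamma_k$. Let $a_i$ be the contact orders, taken with a minus sign along $D_\infty$. The invariant equals
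\begin{equation}\label{rub}
\int_{[\Mb_{g,k+1}(S,\beta)]^{vir}}\DR_g(a_1,\ldots,a_k,0)\;ev_{k+1}^*(\alpha)\prod_{i=1}^kev_i^*(\gamma_i).
\end{equation}
Indeed, fixing the image of the absolute point in $\PP^1$ gives the rubber space (\cite{MP}, Section 1.5), and the product formula \cite{JPPZ}\cite{LQ} applies to it.

(R2) On a boundary divisor with a separating node, $\DR_g(a)$ restricts to the product of the double ramification cycles of the two sides. The weights at the node are those which make the sum on each side zero \cite{BSSZ}.

(R3) For two triples $a,a'$ with sum zero, Buryak and Rossi \cite{BR} proved
\[\sum_{g\geq0}u^{2g}\int_{\Mb_{g,3}}(-1)^g\lambda_g\DR_g(a)\DR_g(a')=\sS\big((a_1a_2'-a_2a_1')u\big).\]

(R4) Let $\pi$ be the universal curve and $f$ the universal map. For $b\geq0$,
\[\sum_{g\geq0}u^{2g}\int_{[\Mb_{g,0}(\PP^1,1)]^{vir}}(-1)^g\lambda_g\;c_g\big(-R\pi_*f^*\mathcal{O}(b)\big)=\sS(u)^b.\]
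This is Pandharipande's formula \cite{Pa} for the degree one contribution of a smooth rational curve with normal bundle $\mathcal{O}(b)\oplus\mathcal{O}$ in a threefold.

\section{Proof of main theorem}\label{section-3}
In Section \ref{partI} we assume Theorem \ref{key1} and deduce Theorems \ref{key2} and \ref{main}. Theorem \ref{key1} is proved in Section \ref{partII}.

\subsection{Part I}\label{partI}
We fix a test class $B$ and $0<u<2\pi$. As before, $b=B^2$ and $r=b+1$. By adjunction, $c_1\cdot B=r+1$.

\begin{lemma}\label{ratio}
The number $Z^E_{B,n}$ is positive for $n\geq r$, and
\[\liminf_{n\to\infty}\frac1{\sqrt n}\log\frac{Z^E_{B,n}}{P_n}\geq\Lambda.\]
\end{lemma}
\begin{proof}
The series $F,F',F''$ have nonnegative coefficients. We also have $s_1>0$, $\alpha^2\geq0$ and $F'=s_1^2p+\cdots$. In Theorem \ref{key1} we keep only the term $(2s_1^2p)^r/r!$ of the last factor. This gives
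\[Z^E_{B,n}\geq(r+1)\,s_1^b\,(2s_1^2)^r\,[p^{n-r}]\frac{e^{bF}}{\prod_j(1-p^j)^\chi}.\]
By Lemma \ref{asym}, the logarithm of the right side is asymptotic to $(\Lambda+c_S)\sqrt n$. The case $b=0$ of the same lemma gives $\log P_n\sim c_S\sqrt n$.
\end{proof}

By (\ref{trace}) and Newton's identities, the coefficients of the characteristic polynomial of $\sM$ on $\mathcal{F}_n$ are regular at every $u$. So its roots are defined even where an entry of $\sM$ has a pole. We call them the eigenvalues of $\sM$.

\begin{lemma}\label{eigen}
Let $\theta\in H^2(S,\mathbb{R})$ satisfy $Z^E_{B,n}\,e^{-\theta\cdot B}>P_n$. Then there is a point $z$, with $|z^\beta|=e^{-\theta\cdot\beta}$ for all $\beta$, at which $\sM$ has an eigenvalue of modulus greater than $1$ on $\mathcal{F}_n$.
\end{lemma}
\begin{proof}
By (\ref{trace}), $\tr\sM^{r+1}$ is a Laurent polynomial in $z$, and one of its terms is $Z^E_{B,n}z^B$. The points with $|z^\beta|=e^{-\theta\cdot\beta}$ form a compact torus. By Cauchy's inequality, some point of this torus satisfies
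\[|\tr\sM^{r+1}|\geq Z^E_{B,n}e^{-\theta\cdot B}>P_n.\]
This trace is the sum of the $(r+1)$st powers of $P_n$ eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key2}]
(1) Choose $\delta>0$ with $(1+\delta)\,\omega\cdot B<\Lambda$, and set $\theta=(1+\delta)\sqrt n\,\omega$. By Lemma \ref{ratio}, the hypothesis of Lemma \ref{eigen} holds for all large $n$.

Assume first that no entry of $\sM$ on $\mathcal{F}_n$ has a pole at $u$. At the point $z$ given by Lemma \ref{eigen}, each power $\sM^m$ has an eigenvalue of modulus at least $1$. Its matrix has size $P_n$, so one of the entries has modulus at least $1/P_n$. These entries are
\[C_\eta\langle\check\eta|\sM^m|\nu\rangle=C_\eta\sum_\beta z^\beta Z_{\beta,n}(\check\eta|m|\nu).\]
For $m\geq3n$ the sum has at most $Km^9$ nonzero terms, where $K$ depends only on $S$. Up to sign, $\check\eta$ is a partition weighted by our basis. So there are $\beta,\mu,\nu$, with $\beta$ effective and $|c_1\cdot\beta-m|\leq2n$, such that
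\begin{equation}\label{bound}
|Z_{\beta,n}(\mu|m|\nu)|\geq\frac{\exp\big((1+\delta)\sqrt n\,\omega\cdot\beta\big)}{Km^9\,n!\,P_n}.
\end{equation}

Now suppose that $u$ is a pole. For fixed $n$, the strict inequality in Lemma \ref{eigen} persists at nearby real values $u'$, which are not poles. For fixed $m$ there are finitely many triples $(\beta,\mu,\nu)$. One of them satisfies (\ref{bound}) along a sequence $u'\to u$, and hence at $u$.

Since $\omega$ is ample, there is $c>0$ such that $\omega-c\,c_1$ is nef. Therefore
\[\delta\sqrt n\,\omega\cdot\beta\geq\delta c\sqrt n\,(m-2n)\geq\frac{\delta c}{3}\,m\sqrt n.\]
The logarithm of the denominator in (\ref{bound}) is $O(n\log n+\log m)$. For large $n$ this is smaller than $\delta c\,m\sqrt n/3$, uniformly in $m\geq3n$. This proves (1).

(2) We apply Lemma \ref{eigen} with $\theta=\sqrt n\,\omega$. Let $\xi_j$ be the eigenvalues at the resulting point $z$, and let $R=\max|\xi_j|>1$. The function $\sum_j(1-\xi_jt)^{-1}$ has a pole at $t=1/\xi_j$ for each nonzero $\xi_j$. Hence
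\[\limsup_{m\to\infty}|\tr\sM^m|^{1/m}=R.\]
The number of terms in (\ref{trace}) grows polynomially in $m$. So $|z^\beta Z^E_{\beta,n}|\geq1$ for infinitely many $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Contract one component of each singular fiber of the conic bundle. This gives a birational morphism from $S$ to a Hirzebruch surface. The pullback of a general very ample section is a smooth rational curve of degree one against $\alpha$. So there are test classes $B$ with $B^2$ arbitrarily large.

We choose $B$ with $\epsilon\,\sigma(u)\sqrt{2B^2}>c_S$. Then
\[\Lambda\geq\sigma(u)\sqrt{2B^2}-c_S>(1-\epsilon)\,\sigma(u)\sqrt{2B^2}.\]
The class $B/\sqrt{B^2}$ is nef, so it is a limit of ample classes of square $1$. If $\omega$ is such a class and is close enough to it, then $(1-\epsilon)\sqrt2\,\sigma(u)\,\omega\cdot B<\Lambda$.

The first inequality is now Theorem \ref{key2}(1) for the class $(1-\epsilon)\sqrt2\,\sigma(u)\,\omega$. The second one follows from (\ref{entY}).
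\end{proof}

\subsection{Part II}\label{partII}
To prove Theorem \ref{key1}, we compute the coefficients of $z^0$ and $z^B$ in $\sM$. Let $\sL$ be the derivation of $\mathcal{F}$ given by
\[[\sL,\fp_{-a}(\gamma)]=a\,\fp_{-a}(\alpha\gamma).\]

\begin{lemma}\label{shape}
We have
\[\sM=\sL+\sum_{\alpha\cdot\beta\geq1}z^\beta\sM_\beta,\]
where the operators $\sM_\beta$ do not depend on $z$.
\end{lemma}
\begin{proof}
By Lemma \ref{cyl}, all components other than the one carrying $\tau_0(L)$ are cylinders. That component contributes (\ref{rub}). By the divisor equation, (\ref{rub}) is a multiple of $\alpha\cdot\beta$, except when $(g,k,\beta)=(0,2,0)$. In the exceptional case it equals $(\alpha\gamma_1,\gamma_2)$, and these terms give $\sL$. Finally $\alpha\cdot\beta\geq0$, because $\alpha$ is nef.
\end{proof}

The computation of $\sM_B$ rests on an integral over degree one maps to $\PP^1$.

\begin{lemma}\label{local}
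Let $b\geq0$, $k\geq3$, and let $a\in\mathbb{Z}^k$ have sum zero. Then
\[\sum_{g\geq0}u^{2g}\int_{[\Mb_{g,k}(\PP^1,1)]^{vir}}c_g\big(-R\pi_*f^*\mathcal{O}(b)\big)\DR_g(a)\prod_{i=1}^kev_i^*[pt]=\sS(u)^b\prod_{i=1}^k\sS(a_iu).\]
\end{lemma}
\begin{proof}
The virtual dimension is $2g+k$, so we may replace $c_g$ by the total Chern class. We degenerate $\PP^1$ to a chain of lines $T_0\cup T_1\cup\cdots\cup T_{k+1}$. The $i$th point condition is sent to $T_i$. The line bundle $\mathcal{O}(b)$ is extended so that it has degree $b$ on $T_0$ and is trivial on the other lines.

Since the degree is one, the domain has exactly one node over each node of the chain, with contact order one. So the degeneration formula for virtual classes \cite{Li} is a sum over $g=g_0+\cdots+g_{k+1}$. Each term is a product of the virtual classes of connected relative maps to the $T_i$, with multiplicity one.

The integrand factors over these pieces. For the Chern class this follows from the normalization sequence, since the fibers at the nodes are trivial line bundles. For $\DR_g(a)$ it follows from (R2), since the nodes are separating.

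Let $1\leq i\leq k$ and $w_i=a_1+\cdots+a_i$, with $w_0=0$. The point condition turns the relative space of $T_i$ into a rubber space. Its virtual class pushes forward to $\DR_{g_i}(1,-1,0)$ on $\Mb_{g_i,3}$. The Chern class on this piece is that of the dual Hodge bundle. By dimension and (R3), the factor of $T_i$ is
\[\sum_{g_i}u^{2g_i}\int_{\Mb_{g_i,3}}(-1)^{g_i}\lambda_{g_i}\DR_{g_i}(1,-1,0)\DR_{g_i}(w_{i-1},-w_i,a_i)=\sS(a_iu).\]

We have $w_0=w_k=0$. So the product of the factors of $T_0$ and $T_{k+1}$ does not depend on $a$. We evaluate it by taking $a=0$. By the divisor equation and (R4), it equals $\sS(u)^b$.
\end{proof}

Let $h$ be a formal variable. We regard $B+h=B+h\cdot1$ as an element of $H^*(S)[h]$.

\begin{lemma}\label{conn}
Let $I_g$ be the integral (\ref{rub}) for a test class $\beta=B$. Then
\[\sum_{g\geq0}u^{2g}I_g=\sS(u)^b\prod_{i=1}^k\sS(a_iu)\cdot[h^r]\prod_{i=1}^k(\gamma_i,B+h).\]
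\end{lemma}
\begin{proof}
The pairing $(\gamma,B+h)$ is $0$ for $\gamma=1$, it is $\gamma\cdot B$ for a divisor class, and it is $h$ for the point class.

Let $C$ be a smooth rational curve of class $B$, and choose distinct points $y_1,\ldots,y_r$ on it. Since $r>B^2$, an effective divisor of class $B$ through all $y_j$ contains $C$, and so equals $C$. Hence $I_g=0$ if more than $r$ of the $\gamma_i$ are point classes, because we can place one more point off $C$.

The space $\Mb_{g,k+1}(S,B)$ has virtual dimension $g+r+k+1$. So $I_g$ vanishes unless the number of point classes among the $\gamma_i$ exceeds the number of identity classes by $r$. Thus both sides of the formula vanish unless exactly $r$ of the $\gamma_i$ are point classes and the others are divisor classes. We assume that this is so, and that the point classes come first.

Let $W\subset\Mb_{g,k+1}(S,B)$ and $W_C\subset\Mb_{g,k+1}(C,1)$ be defined by the conditions $f(x_j)=y_j$ for $j\leq r$. Every map $f:\Sigma\to S$ in $W$ has degree one onto $C$. Let $N\cong\mathcal{O}(b)$ be the normal bundle of $C$, and let $\Delta=x_1+\cdots+x_r$. Sections of $f^*N$ are pulled back from $C$, and $r>b$. Therefore
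\[H^0(\Sigma,f^*N(-\Delta))=0.\]
It follows that all deformations of $f$ inside $W$ factor through $C$, so that $W=W_C$ as stacks. It also follows that $V=R^1\pi_*f^*N(-\Delta)$ is a vector bundle of rank $g$.

Relative to the stack of prestable curves, the obstruction theories of $W$ and $W_C$ are given by $R\pi_*f^*T_S(-\Delta)$ and $R\pi_*f^*T_C(-\Delta)$. So the normal bundle sequence gives
\[[W]^{vir}=c_g(V)\cap[W_C]^{vir}.\]
The restriction of $f^*N$ to each section $x_j$, $j\leq r$, is trivial. Hence $c_g(V)=c_g(-R\pi_*f^*N)$. A divisor class $\gamma$ restricts to $(\gamma\cdot B)[pt]$ on $C$, and $\alpha$ restricts to $[pt]$. The formula now follows from Lemma \ref{local}, applied to the $k+1\geq3$ weights $(a_1,\ldots,a_k,0)$.
\end{proof}

For $\zeta\in H^*(S)[h]$, let $\sV(\zeta)$ be the part of the operator
\[\exp\Big(\sum_{a\geq1}\frac{s_a}{a}\fp_{-a}(\zeta)\Big)\exp\Big(\sum_{a\geq1}\frac{s_a}{a}\fp_a(\zeta)\Big)\]
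which preserves each $\mathcal{F}_n$.

\begin{lemma}\label{vertex}
For a test class $B$, we have $\sM_B=s_1^b\,[h^r]\,\sV(B+h)$.
\end{lemma}
\begin{proof}
The second exponential replaces $\fp_{-a}(\gamma)$ by $\fp_{-a}(\gamma)+s_a(\gamma,\zeta)$, and the first exponential is its adjoint. So
\[|\Aut(\mu)||\Aut(\nu)|\,\langle\mu|\sV(\zeta)|\nu\rangle\]
is a sum over the ways of matching some parts of $\mu$ with parts of $\nu$ of the same size. A matched pair $(a,\gamma),(a,\gamma')$ contributes $(\gamma,\gamma')/a$. An unmatched part $(a,\gamma)$ contributes $(\gamma,\zeta)s_a/a$.

By Lemma \ref{cyl}, the corresponding matrix element of $\sM_B$ is a sum over the same set. The matched pairs are the cylinders. The $k$ unmatched parts lie on the component carrying $\tau_0(L)$. That component contributes $u^{c_1\cdot B+k-2}\sum_gu^{2g}I_g$. Since $c_1\cdot B-2=b$ and $u\,\sS(au)=s_a/a$, Lemma \ref{conn} shows that this is
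\[s_1^b\,[h^r]\prod_{i=1}^k\frac{s_{|a_i|}}{|a_i|}(\gamma_i,B+h).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key1}]
We expand $\sM^{r+1}$ by Lemma \ref{shape}. Since $\alpha\cdot B=1$, a term of class $B$ has one factor $\sM_B$ and $r$ factors $\sL$. So (\ref{trace}) and Lemma \ref{vertex} give
\begin{equation}\label{onestep}
Z^E_{B,n}=(r+1)\tr_{\mathcal{F}_n}(\sL^r\sM_B)=(r+1)!\,s_1^b\,[t^rh^r]\tr_{\mathcal{F}_n}\big(e^{t\sL}\sV(B+h)\big).
\end{equation}

The operator which acts on $\mathcal{F}_n$ by $p^ne^{t\sL}$ is an algebra homomorphism of $\mathcal{F}$. On the $a$th copy of $H^*(S)$ it is multiplication by $A_a=p^ae^{at\alpha}$. As $\alpha$ is nilpotent, $\det(1-A_a)=(1-p^a)^\chi$. We apply Lemma \ref{boson} to each copy, with $v=s_a\zeta/a$ and $\varphi=s_a(\zeta,\,\cdot\,)$. This gives
\[\sum_np^n\tr_{\mathcal{F}_n}\big(e^{t\sL}\sV(\zeta)\big)=\prod_{a\geq1}(1-p^a)^{-\chi}\exp\Big(\sum_{a,j\geq1}\frac{s_a^2}{a}p^{aj}\,(\zeta,e^{ajt\alpha}\zeta)\Big).\]
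For $\zeta=B+h$ we have
\[(\zeta,e^{ajt\alpha}\zeta)=b+2(aj)(th)+\frac{\alpha^2}{2}(aj)^2(th)^2.\]
So the exponent is $bF+2xF'+\frac{\alpha^2}2x^2F''$ with $x=th$. Substituting this into (\ref{onestep}) finishes the proof.
\end{proof}

\section{Further discussion}\label{section-4}
The growth in Theorem \ref{main} is not caused by the use of disconnected domains. Call $N=n+m$ the size of an invariant. A disconnected series of size $N$ is a sum of at most $e^{O(N\log N)}$ products of connected series whose sizes add up to $N$. The function $N^{3/2}$ is superadditive. So the connected series cannot be bounded by $e^{o(N^{3/2})}$ either.

Theorem \ref{main} is only a lower bound, and it does not prescribe $\mu$, $\nu$ or the direction of $\beta$. We expect its constant to be optimal.

\begin{conjecture}\label{upper}
For almost every $u\in(0,2\pi)$, and for every effective class $\beta$,
\[\log|Z_{\beta,n}(\mu|m|\nu)|\leq\frac{\sigma(u)}{\pi}\Ent_Y(\beta,n)+o\big((n+m)^{3/2}\big),\]
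uniformly in $\beta,\mu,\nu$.
\end{conjecture}

There are two further obstacles on the way to Conjecture \ref{conj}. First, the degeneration scheme for $Q$ involves nontrivial $\PP^1$-bundles. For them the analogue of $\sM$ does not preserve $n$, and our trace argument does not apply. Second, the degeneration formula expresses the invariants of $Q$ as the pairing of two specific vectors. A large eigenvalue forces some matrix element to be large, but it does not exclude cancellation in a prescribed one.

\section{Appendix A}
We prove the two elementary lemmas used in Section \ref{section-3}.

\begin{lemma}\label{boson}
Let $U$ be a finite dimensional complex vector space, $v\in U$ and $\varphi\in U^*$. Let $A=pA_0$, where $A_0\in\operatorname{End}(U)$ and $p$ is a formal variable. Then
\[\tr_{\Sym U}\big(\Sym(A)\,e^{v}e^{\partial_\varphi}\big)=\det(1-A)^{-1}\exp\Big(\sum_{j\geq1}\varphi(A^jv)\Big).\]
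\end{lemma}
\begin{proof}
Each coefficient of $p$ on either side is a polynomial in $A_0$. So we may assume that $A_0$ is diagonalizable. Both sides are multiplicative in direct sums, so we may take $\dim U=1$. Then the left side is
\[\sum_{n\geq0}A^n\sum_{j=0}^n\binom nj\frac{\varphi(v)^j}{j!}=\sum_{j\geq0}\frac{A^j}{(1-A)^{j+1}}\frac{\varphi(v)^j}{j!}.\qedhere\]
\end{proof}

\begin{lemma}\label{asym}
Let $b\geq0$ and $0<u<2\pi$. Let $G_n$ be the coefficient of $p^n$ in $G=e^{bF}\prod_j(1-p^j)^{-\chi}$. Then
\[\log G_n\sim\sqrt{\big(2b\,\sigma(u)^2+c_S^2\big)\,n}.\]
\end{lemma}
\begin{proof}
We use the Tauberian theorem of Hardy and Ramanujan \cite{HR}. It says that if $f(p)=\sum f_np^n$ has nonnegative coefficients and $\log f(e^{-t})\sim C/t$ as $t\to0^+$, then $\log(f_0+\cdots+f_n)\sim2\sqrt{Cn}$.

The series $f=(1-p)G$ has nonnegative coefficients, and their partial sums are the $G_n$. By dominated convergence,
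\[tF(e^{-t})=\sum_{a\geq1}\frac{s_a^2}{a}\frac{t}{e^{at}-1}\longrightarrow\sum_{a\geq1}\frac{2-2\cos au}{a^2}=\frac{\sigma(u)^2}{2}.\]
In the same way $-t\sum_j\log(1-e^{-jt})\to\pi^2/6$. So $C=b\,\sigma(u)^2/2+\chi\pi^2/6$.
\end{proof}

\section{Appendix B}
We test Theorem \ref{key1} for $S=\PP^2$, with $\alpha=B=H$ the class of a line. It reads
\[\sum_nZ^E_{H,n}p^n=3s_1\,(4F'^2+F'')\,e^F\prod_j(1-p^j)^{-3}.\]
Using $s_2^2=s_1^2(4-s_1^2)$, we find
\[Z^E_{H,1}=3s_1^3,\qquad Z^E_{H,2}=45s_1^3+9s_1^5.\]

To leading order in $u$, these should be $u^3$ times the traces of the cube of quantum multiplication by $H$, on $\PP^2$ and on its orbifold symmetric square. On $\PP^2$ the eigenvalues are the three cube roots of unity $\xi$, and the trace is $3$. On the symmetric square, the untwisted sector has the three eigenvalues $2\xi$ and the three eigenvalues $\xi+\xi'$ with $\xi\neq\xi'$. The twisted sector has the three eigenvalues $2\xi$. The trace is $24-3+24=45$. Both values agree with the formula.

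\end{document}
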